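# Differential forms on arbitrary orbit spaces and on singular symplectic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the diffeological differential forms on the quotient by any Lie group action, Lie groupoid or singular foliation on a manifold are exactly the basic forms. For group actions, the manifold may be replaced by any diffeological space whose smooth functions separate points. It follows that every symplectic reduced space carries a reduced 2-form, which solves a problem of Barbieri, Watts and Ziegler.

We then answer the questions of Karshon and Watts on singular symplectic quotients by proper actions. Diffeological forms are determined by their restriction to the regular part and satisfy de Rham's theorem. They coincide with Sjamaar's forms when all stabilisers have abelian identity component, but not in general. Our counterexample also shows that Sjamaar's complex depends on the presentation of the quotient.

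## 1. Introduction

Manifolds, Lie groups and Lie groupoids are second countable. Arrow spaces need not be Hausdorff.

We use the language of diffeology [IZ]. A plot of a subset of a manifold is a smooth map from an open Euclidean set with image in that subset. A plot of a quotient is a map that lifts locally to plots. A differential form $\alpha\in\Omega(Y)$ assigns to each plot $p:U\to Y$ a form $p^*\alpha$ on $U$, compatibly with smooth reparametrisation. For $Z\subset Y$, we write $\alpha|_Z$ for the pullback to $Z$.

For a quotient map $\pi$, the pullback $\pi^*$ is injective, and Souriau's criterion [IZ, 6.38–6.39] says:

$$\alpha\in\operatorname{im}\pi^*\iff p_1^*\alpha=p_2^*\alpha\ \text{ for all plots with }\pi p_1=\pi p_2. \tag{1}$$

### 1.1. Basic forms

A form $\alpha$ is *basic*

* for an action of a Lie group $G$, if it is invariant and $\iota_\xi\alpha=0$ for all $\xi\in\mathfrak g$;
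* for a Lie groupoid with source $s$ and target $t$, if $s^*\alpha=t^*\alpha$;
* for a singular foliation in the sense of Stefan and Sussmann, if $\iota_v\alpha=L_v\alpha=0$ for all vector fields $v$ tangent to the leaves.

On a diffeological $G$-space, $p^*\iota_\xi\alpha$ is defined by pulling $\alpha$ back along $(\tau,u)\mapsto\exp(\tau\xi)p(u)$, contracting with $\partial_\tau$, and restricting to $\tau=0$.

The question is whether every basic form descends to the quotient. This was known for:

* compact group actions (Watts [W1]), and actions whose identity component acts properly (Karshon–Watts [KW]);
* proper Lie groupoids (Watts [W2]);
* regular foliations (Hector, Macías-Virgós and Sanmartín-Carbón [HMS]);
* singular foliations whose leaves of each given positive dimension together form a diffeological submanifold (Miyamoto [M]);
* locally free actions (Lin [L]).

Karshon and Watts expected that their hypothesis could be weakened. We show that none of these hypotheses is needed. Call a diffeological space *separated* if its smooth real functions separate points. Manifolds, spaces of smooth maps between manifolds, and all their subsets are separated.

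**Theorem A.** *Pullback is an isomorphism from the de Rham algebra of the quotient onto the algebra of basic forms for*

*(a) every smooth action of a Lie group on a separated diffeological space;*

*(b) every Lie groupoid;*

*(c) every singular foliation of a manifold.*

In particular, basic cohomology always depends only on the diffeological quotient.

Barbieri, Watts and Ziegler call the existence of the reduced symplectic form "an important open problem in diffeology" [BWZ, §1]. They prove existence for proper actions, for locally free actions of connected groups, and for what they call strict actions.

**Theorem B.** *Let a Lie group $G$ act on a symplectic manifold $(M,\omega)$, preserving $\omega$, with equivariant moment map $\Phi$. For every $\mu\in\mathfrak g^*$ there is a unique 2-form on $\Phi^{-1}(\mu)/G_\mu$ whose pullback is $\omega|_{\Phi^{-1}(\mu)}$. This form is closed.*

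### 1.2. Singular symplectic quotients

Now suppose that the Hamiltonian action is proper. Put $Z=\Phi^{-1}(0)$ and $X=Z/G$. Let $Z_{\rm reg}$ be the set of points near which the orbit type is constant on $Z$. It is open and dense in $Z$, and both $Z_{\rm reg}$ and $X_{\rm reg}=Z_{\rm reg}/G$ are manifolds [SL, BL].

A *Sjamaar form* is a form on $X_{\rm reg}$ whose pullback to $Z_{\rm reg}$ is the restriction of a form on $M$. These make up a complex $\Omega_{\rm Sj}(X)$, which computes $H^*(X;\mathbb R)$ [S].

Let $J:X_{\rm reg}\to X$ be the inclusion. Karshon and Watts [KW, Appendix B] ask three questions about $J^*:\Omega(X)\to\Omega(X_{\rm reg})$. Does its image contain $\Omega_{\rm Sj}(X)$? Is its image contained in $\Omega_{\rm Sj}(X)$? Is it injective? All three answers are positive when $0$ is a regular value. For singular values they report a positive answer to the first question, referring to [W1], and leave the other two open.

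**Theorem C.** *Let the Hamiltonian action be proper.*

*(i) The map $J^*$ is injective, and its image contains $\Omega_{\rm Sj}(X)$.*

*(ii) The resulting inclusion $\Omega_{\rm Sj}(X)\subset\Omega(X)$ is a quasi-isomorphism, and $H^*(\Omega(X))\cong H^*(X;\mathbb R)$.*

*(iii) If the stabiliser of every point of $Z$ has abelian identity component, then $\Omega_{\rm Sj}(X)=\Omega(X)$. This includes all torus actions.*

*(iv) For $SU(2)$ acting on three copies of $\mathbb C^2$, we have $\Omega^2_{\rm Sj}(X)\ne\Omega^2(X)$.*

Sjamaar remarks that his complex "appears to depend on the way in which $X$ is written as a quotient" [S, §4]. We prove that it does.

**Corollary D.** *There are two linear symplectic quotients and a homeomorphism between them that identifies their strata, their reduced symplectic forms and their algebras of smooth functions $\Omega^0_{\rm Sj}$, but not their Sjamaar 2-forms.*

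## 2. Descent of basic forms

Two plots with the same projection need not differ by a smooth family of group elements. We show that they do so locally on a dense open set. Baire category arguments were already used for descent in [HMS, KW]. The additional observation here is that one can arrange constant rank over the domain of a plot. No slices or stratification of the ambient space are then needed.

Let $F:N\to Y$ be a smooth map from a manifold to a diffeological space. Define the *rank* of $F$ at $a$ as the dimension of
$$\{d(\psi\circ F)_a:\psi\in C^\infty(Y)\}.$$
When $Y$ is a manifold, this is the usual rank.

**Lemma 2.1.** *Let $Y$ be separated and let $U$ be a nonempty open Euclidean set. Let $N$ be a second countable manifold, possibly non-Hausdorff and with components of different dimensions. Let $r:N\to U$ be a submersion. Let $F:N\to Y$ be a smooth map whose restrictions to the fibres of $r$ have rank $k$ everywhere.*

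*Suppose that $p:U\to Y$ is a plot with $p(u)\in F(r^{-1}(u))$ for all $u$. Then, over some nonempty open subset of $U$, the map $r$ has a smooth section $\sigma$ with $F\sigma=p$.*

*Proof.* Given $a\in N$, choose a smooth map $\varphi:Y\to\mathbb R^k$ such that $(r,\varphi F)$ is a submersion at $a$. Choose a chart $N'=U'\times D\times D'$ about $a$ in which this submersion is $(u,x,y)\mapsto(u,x)$, with $D'$ a ball about $0$.

Since the fibrewise rank is $k$ everywhere, $\partial_y(\psi\circ F)=0$ on $N'$ for every $\psi\in C^\infty(Y)$. Since $Y$ is separated, it follows that
$$F(u,x,y)=F(u,x,0).$$

Cover $N$ by countably many compact sets $K_i$, each contained in such a chart. The set $\{a\in K_i:F(a)=p(r(a))\}$ is closed in $K_i$, again because $Y$ is separated. Its image $C_i\subset U$ is therefore compact. The $C_i$ cover $U$, so one of them has nonempty interior by Baire's theorem. On that interior, in the corresponding chart, take
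$$\sigma(u)=(u,\varphi(p(u)),0).\qquad\square$$

**Proof of Theorem A.**

(a) Let $G$ act on $Y$. For a plot $p:U\to Y$, define $\hat p:G\times U\to Y$ by $\hat p(g,u)=gp(u)$. A form $\alpha$ is basic if and only if
$$\hat p^*\alpha=\operatorname{pr}_U^*p^*\alpha\quad\text{for all plots }p. \tag{2}$$
Indeed, invariance says that the two sides agree on every $\{g\}\times U$. Since $\hat p$ is equivariant for left multiplication, the conditions $\iota_\xi\alpha=0$ say that vectors tangent to $G$ annihilate $\hat p^*\alpha$. In particular, forms pulled back from $Y/G$ are basic.

Conversely, let $\alpha$ be basic and let $p_1,p_2:U\to Y$ have the same projection. By (1) and continuity, it suffices to prove $p_1^*\alpha=p_2^*\alpha$ on a dense set. We may replace $U$ by any nonempty open subset, so it suffices to prove equality on *some* nonempty open subset.

Because $C^\infty(Y)$ is $G$-invariant, the orbit map $g\mapsto gp_1(u)$ has a rank $k(u)$ that is independent of $g$. The function $k$ is bounded and lower semicontinuous. Shrink $U$ to the open set where it is maximal. Apply Lemma 2.1 with $N=G\times U$, $F=\hat p_1$ and $p=p_2$. On a nonempty open set we obtain a smooth map $g(u)$ with $p_2(u)=g(u)p_1(u)$. On that set, (2) gives $p_1^*\alpha=p_2^*\alpha$.

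(b) Let $\mathcal G\rightrightarrows M$ be the groupoid. Pullbacks are basic because $\pi s=\pi t$.

For the converse, argue as in (a). The restriction of $t$ to $s^{-1}(x)$ has constant rank, equal to the rank of the anchor at $x$. This rank is lower semicontinuous in $x$, so we may shrink $U$ to make it constant along $p_1$. Apply Lemma 2.1 to
$$N=\{(u,a)\in U\times\mathcal G:s(a)=p_1(u)\},\qquad F(u,a)=t(a).$$
On a nonempty open set we obtain a smooth map $a$ into $\mathcal G$ with $sa=p_1$ and $ta=p_2$. There $p_1^*\alpha=a^*s^*\alpha=a^*t^*\alpha=p_2^*\alpha$.

(c) Let $v$ be a compactly supported vector field tangent to the leaves. Its flow $\phi:\mathbb R\times M\to M$ preserves the leaves. Moreover, $\phi^*\alpha=\operatorname{pr}_M^*\alpha$ if and only if $\iota_v\alpha=L_v\alpha=0$. Hence pullbacks from the leaf space are basic.

Choose countably many such fields $v_i$ that span the tangent space to the leaf at every point. They exist by the Lindelöf property, applied to the union of the leaves of each dimension. Let $\phi^i$ be their flows. The orbits of the group generated by these flows are open in the leaves, so they equal the leaves.

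Let $\alpha$ be basic and let $p_1,p_2$ have the same projection. Shrink $U$ so that the leaf through $p_1(u)$ has constant dimension $k$. On the disjoint union of the spaces $\mathbb R^l\times U$, indexed by all finite words $(i_1,\dots,i_l)$, define
$$F(\tau,u)=\phi^{i_l}_{\tau_l}\cdots\phi^{i_1}_{\tau_1}(p_1(u)).$$
Induction on $l$ gives $F^*\alpha=\operatorname{pr}_U^*p_1^*\alpha$.

The rank of $\partial_\tau F$ is at most $k$. Let $N$ be the open set where it equals $k$. Every point of the leaf through $p_1(u)$ is $F(\tau,u)$ for some $(\tau,u)\in N$: first reach it by some word, then append, with zero times, fields spanning the leaf at that point. Lemma 2.1 gives a local section $\sigma$ with $F\sigma=p_2$. On its domain, $p_2^*\alpha=p_1^*\alpha$. $\square$

**Proof of Theorem B.** The level set $\Phi^{-1}(\mu)$ is a separated $G_\mu$-space. The restriction of $\omega$ is invariant. The form $\iota_\xi\omega=\pm d\langle\Phi,\xi\rangle$ pulls back to zero along every plot of the level set. So Theorem A(a) applies. Uniqueness and closedness follow from the injectivity of $\pi^*$. $\square$

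The same argument shows that an invariant contact form $\vartheta$ descends to the quotient of $\{x:\vartheta(\xi_M(x))=0\text{ for all }\xi\}$. This settles the prequantum version of the problem in [BWZ].

**Remark 2.2.** Neither remaining hypothesis of Theorem A(a) can be dropped. If the discrete group $\mathbb R$ acts on the line by translations, then $dx$ is basic and does not descend [L].

For separation, take four lines $\mathbb R\times\{1,2\}\times\{\pm1\}$. Identify $(x,1,\epsilon)$ with $(x,2,\epsilon)$ for rational $x$, and with $(x,2,-\epsilon)$ for irrational $x$. Consider the form equal to $dx$ on the lines labelled $1$ and to zero on the others. It descends to the glued space by (1), since a smooth function with only rational or only irrational values is locally constant. It is invariant under the involution $\epsilon\mapsto-\epsilon$, but it violates (1) for the quotient by this involution.

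## 3. Injectivity and the de Rham theorem

From now on, Hamiltonian actions are proper. For a unitary representation $V$ of a compact group $H$, write
$$Z_V=\{v\in V:\langle\xi v,v\rangle=0\text{ for all }\xi\in\mathfrak h\}$$
for the zero level of the quadratic moment map. If $P=V^H$ and $W=P^\perp$, then $Z_V=P\times Z_W$.

We use the Marle–Guillemin–Sternberg normal form [SL, BL]. Let $z\in Z$ have stabiliser $H$. Then there are a unitary $H$-module $V$ and invariant balls $B'\subset(\mathfrak g/\mathfrak h)^*$ and $B\subset V$ about $0$ such that an invariant neighbourhood of $z$ is equivariantly diffeomorphic to the tube
$$G\times_H(B'\times B). \tag{3}$$
Here $z$ corresponds to $[1,0,0]$, and $Z$ corresponds to $G\times_H(\{0\}\times(Z_V\cap B))$.

The *size* of a compact Lie group is the pair (dimension, number of components), ordered lexicographically. Sizes are well ordered, and a proper closed subgroup has strictly smaller size.

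**Lemma 3.1.** *A diffeological form $\alpha$ on $Z$ that vanishes on an open dense subset is zero.*

For restrictions of forms on $M$, compare [S, §3].

*Proof.* By continuity, $\alpha$ vanishes on the manifold $Z_{\rm reg}$. Let $p:U\to Z$ be a plot. As before, it suffices to show that $p^*\alpha$ vanishes on some nonempty open set.

Choose $u_0$ such that the stabiliser $H$ of $p(u_0)$ has minimal size. In the tube at $p(u_0)$, write $p(u)=[g(u),0,y(u)]$ near $u_0$, with $g$ and $y$ smooth. The stabiliser of $p(u)$ is conjugate to $H_{y(u)}\subset H$. Minimality therefore forces $y(u)\in P=V^H$.

Choose $v\in Z_V$ near which the orbit type is constant on $Z_V$. For $y\in P$ and $\lambda\ne0$, the map $x\mapsto y+\lambda x$ is an equivariant diffeomorphism of $V$ preserving $Z_V$. Hence the plot
$$q(u,\lambda)=[g(u),0,y(u)+\lambda v],$$
defined near $(u_0,0)$, takes values in $Z_{\rm reg}$ for $\lambda\neq0$. By continuity $q^*\alpha=0$. Restricting to $\lambda=0$ gives $p^*\alpha=0$ near $u_0$. $\square$

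Call a form on $Z$ *ambient* if it is the restriction of a smooth form on $M$. Since $Z$ is closed, partitions of unity show that this is a local property on $Z$.

**Proof of Theorem C(i).** If $J^*\beta=0$, then $\pi^*\beta=0$ by Lemma 3.1, so $\beta=0$.

Let $\sigma$ be a Sjamaar form, induced by $\tilde\sigma\in\Omega(M)$. The forms $g^*\tilde\sigma-\tilde\sigma$ and $\iota_\xi\tilde\sigma$ restrict to zero on $Z_{\rm reg}$, hence on $Z$. By Theorem A(a), $\tilde\sigma|_Z=\pi^*\beta$ for some $\beta\in\Omega(X)$. Then $J^*\beta=\sigma$. $\square$

We may therefore identify
$$\Omega_{\rm Sj}(X)=\{\beta\in\Omega(X):\pi^*\beta\text{ is ambient}\}. \tag{4}$$

**Proof of Theorem C(ii).** We follow the sheaf argument of [S]. The space $X$ is locally compact, Hausdorff and second countable. Diffeological forms make up a complex of sheaves on $X$, and those with locally ambient pullback make up a subcomplex. Both consist of fine sheaves, since proper actions admit invariant partitions of unity.

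The images $O\subset X$ of the zero levels in the tubes (3) form a neighbourhood basis. Choose a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi(0)=0$ and $\chi(1)=1$. Fibrewise multiplication by $\chi(\lambda)$ is equivariant and preserves $Z$. It induces a smooth contraction $c:\mathbb R\times O\to O$. Define $K$ plot by plot:
$$p^*K\beta=\int_0^1\iota_{\partial_\lambda}\bigl(c\circ(\mathrm{id}\times p)\bigr)^*\beta\;d\lambda.$$
Then $dK+Kd=\mathrm{id}-c_0^*$, and $c_0$ is constant. The operator $K$ preserves the subcomplex, because the homotopy is induced by a smooth homotopy of the whole tube.

Both complexes are thus fine resolutions of the constant sheaf $\mathbb R$, and the inclusion is a quasi-isomorphism on global sections. Since $X$ is locally contractible, its sheaf cohomology equals its singular cohomology. $\square$

## 4. Abelian stabilisers

We prove Theorem C(iii) by first treating homogeneous forms and then summing a Taylor series.

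Suppose that a space carries smooth dilations $\delta_\lambda$, $\lambda\in\mathbb R$, with $\delta_\lambda\delta_\mu=\delta_{\lambda\mu}$. A form has *weight* $\nu$ if $\delta_\lambda^*\alpha=\lambda^\nu\alpha$. Every form has components of weight $\nu=0,1,2,\dots$, given by
$$\alpha_\nu=\frac1{\nu!}\,\partial_\lambda^\nu\big|_{\lambda=0}\,\delta_\lambda^*\alpha .$$
This is computed plot by plot, which makes sense because $(\lambda,u)\mapsto\delta_\lambda p(u)$ is a plot. Taking components commutes with pullback by maps that intertwine the dilations. It preserves basic forms when the dilations are equivariant. On a vector space with scalar dilations, the forms of weight $\nu$ are polynomial and make up a finite-dimensional space.

**Proposition 4.1.** *Let a torus $T$ act unitarily on $W$. Every basic form $\alpha$ of weight $\nu$ on $Z_W$ is the restriction of a polynomial form of weight $\nu$.*

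*Proof.* Diagonalise the action, so that $W=\mathbb C^n$ and $\mathfrak t$ maps to $\mathbb R^n$. Let $E\subset\mathbb R^n$ be the orthogonal complement of its image. Then
$$Z_W=\{z:(|z_1|^2,\dots,|z_n|^2)\in E\}.$$
After discarding coordinates, we may assume that none vanishes identically on $Z_W$. Then $C=E\cap\mathbb R_{>0}^n$ is a nonempty open convex cone in $E$, and
$$Z^\circ=Z_W\cap(\mathbb C^*)^n\cong C\times(S^1)^n$$
is open and dense in $Z_W$. Let $\ell_j\neq0$ be the $j$-th coordinate function on $E$.

We use complex coefficients and take real parts at the end. The group $(S^1)^n$ acts on $Z_W$. The Fourier components of $\alpha$, defined plot by plot, are basic of weight $\nu$. If the proposition holds for each of them, they all lie in one finite-dimensional space. Then only finitely many are nonzero, and $\alpha$ is their sum. So we may assume that $\alpha$ transforms by a single character $m\in\mathbb Z^n$.

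Put $u_j=z_j$ if $m_j\ge0$, and $u_j=\bar z_j$ otherwise. Put $\psi_j=du_j/u_j$ and $\psi_I=\bigwedge_{j\in I}\psi_j$. The $\psi_j$, together with a basis of $E^*$, form an invariant complex coframe on $Z^\circ$. Hence
$$\alpha|_{Z^\circ}=\prod_ju_j^{|m_j|}\sum_{I\subset\{1,\dots,n\}}\eta_I\wedge\psi_I \tag{5}$$
for unique smooth functions $\eta_I:C\to\Lambda E^*\otimes\mathbb C$.

*Step 1: $\eta_I=0$ unless the $\ell_j$, $j\in I$, are linearly independent.*

A linear relation among them is a nonzero element of the image of $\mathfrak t$ supported in $I$. The wedge of the angular vector fields indexed by $I$ is then divisible by a generating field of $T$. Its contraction with the basic form $\alpha$ vanishes, so $\eta_I=0$.

*Step 2: each $\eta_I$ is a polynomial.*

Fix $c\in C$ and signs $\epsilon_j=\pm1$. For $(a,b)\in\mathbb R^2$, define $q_{a,b}:C\times\mathbb R^n\to Z_W$ at the point $(x,\theta)$ by
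$$u_j=e^{i\theta_j}\Bigl(a\sqrt{\ell_j(x)}+i\epsilon_jb\sqrt{\ell_j(c)}\Bigr).$$
The image lies in $Z_W$ because $|u_j|^2=\ell_j(a^2x+b^2c)$. This map is smooth in $(a,b,x,\theta)$. Thus $q_{a,b}^*\alpha$ is smooth in $(a,b)\in\mathbb R^2$ and homogeneous of degree $\nu$, so it is a polynomial in $(a,b)$.

Set $a=1$ and evaluate at $(x,0)$. By (5),
$$q_{1,b}^*\alpha=\prod_jf_j^{|m_j|}\sum_I\eta_I(x+b^2c)\wedge\Psi_I, \tag{6}$$
where
$$f_j=\sqrt{\ell_j(x)}+i\epsilon_jb\sqrt{\ell_j(c)},\qquad \Psi_j=i\,d\theta_j+\frac{d\ell_j}{2\sqrt{\ell_j(x)}\,f_j}.$$
The left side of (6) is a polynomial in $b$ of degree at most $\nu$. Express each $d\theta_j$ in terms of $\Psi_j$ and $d\ell_j$, and compare coefficients. This shows that $\eta_I(x+b^2c)$ is a rational function of $b$. It is $O(|b|^\nu)$ at infinity, and its poles lie among the zeros of the $f_j$.

Take all $\epsilon_j=1$. Then these zeros lie in the open upper half-plane. But $\eta_I(x+b^2c)$ is even in $b$, so it has no poles. It is therefore a polynomial in $b^2$ of degree at most $\nu/2$.

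Consequently $\partial_c^N\eta_I(x)=0$ for all $x,c\in C$ and all $N>\nu/2$. Since $C$ is open and connected, $\eta_I$ is a polynomial. We extend it to $E\otimes\mathbb C$.

*Step 3: if $k\in I$ and $m_k=0$, then $\eta_I\wedge d\ell_k=0$ at every point of $\ker\ell_k$.*

Take $\epsilon_k=-1$ and all other signs positive. By Step 2, (6) is an identity of rational functions of $b$. At $b_0=-i\sqrt{\ell_k(x)/\ell_k(c)}$, the function $f_k$ has a simple zero and the other $f_j$ are nonzero. The left side of (6) has no residue at $b_0$, so
$$\sum_{I\ni k}\pm\,\eta_I(x_0)\wedge d\ell_k\wedge\Psi_{I\setminus\{k\}}=0,\qquad x_0=x-\frac{\ell_k(x)}{\ell_k(c)}\,c .$$
The $\Psi_j$ with $j\neq k$ are independent modulo $E^*\otimes\mathbb C$. Hence each $\eta_I(x_0)\wedge d\ell_k$ vanishes. As $x$ varies in $C$, the points $x_0$ fill an open subset of $\ker\ell_k$. This proves the claim, since $\eta_I$ is a polynomial.

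*Step 4: conclusion.*

Suppose that $\eta_I\ne0$. By Step 1, the $\ell_k$ with $k\in I$ belong to a linear coordinate system on $E$. By Step 3, every monomial of $\eta_I$ in these coordinates contains $\ell_k$ or $d\ell_k$, for each $k\in I$ with $m_k=0$. For $k\in I$ with $m_k\ne0$, the prefactor in (5) contains $u_k$. Now
$$\ell_k\psi_k=\bar u_k\,du_k,\qquad d\ell_k\wedge\psi_k=d\bar u_k\wedge du_k,\qquad u_k\psi_k=du_k,$$
and linear functions on $E$ are restrictions of quadratic polynomials on $W$.

So $\alpha$ agrees with a polynomial form on $Z^\circ$, and hence on $Z_W$ by Lemma 3.1. Take the component of weight $\nu$ of that polynomial form. $\square$

**Proof of Theorem C(iii).** By (4), it suffices to prove the following for all proper Hamiltonian actions:

> A basic form on $Z$ is ambient near every point $z$ whose stabiliser $H$ has abelian identity component.

We use induction on the size of $H$.

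*Reduction to the slice.* Restrict the form to $Z_V\cap B$ in (3), and multiply by a radial cutoff equal to $1$ near $0$. This gives an $H$-basic form $\alpha$ on $Z_V$. A local section of $G\to G/H$ defines a smooth projection $q$ from a neighbourhood of $z$ to $V$. It sends each point of $Z$ to a point of the slice in the same orbit. So the original form equals $q^*\alpha$ near $z$, and it suffices to show that $\alpha$ is ambient.

Write $Z_V=P\times Z_W$. We may assume that $Z_W\neq\{0\}$, since otherwise $Z_V$ is a linear subspace. Use the dilations $\delta_\lambda(y,w)=(y,\lambda w)$.

*Each component $\alpha_\nu$ is ambient.* For a plot $p:U\to Z_W$, write
$$(\mathrm{id}_P\times p)^*\alpha_\nu=\sum_Idy_I\wedge a_{I,y}(p),$$
where $a_{I,y}(p)\in\Omega(U)$ depends smoothly on $y\in P$. For fixed $I$ and $y$, this defines an $H$-basic form $a_{I,y}$ of weight $\nu$ on $Z_W$.

Apply Proposition 4.1 to the identity component of $H$. It shows that $a_{I,y}$ lies in the finite-dimensional space $F_\nu$ of restrictions of polynomial forms of weight $\nu$. Pointwise evaluations on plots span $F_\nu^*$, so $y\mapsto a_{I,y}\in F_\nu$ is smooth.

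Choose a linear right inverse of the restriction map onto $F_\nu$. It yields a smooth form $\hat\alpha_\nu$ of weight $\nu$ on $V$ that agrees with $\alpha_\nu$ on all plots $\mathrm{id}_P\times p$. Every plot of $Z_V$ factors through one of these. Hence $\hat\alpha_\nu|_{Z_V}=\alpha_\nu$.

*Polar coordinates.* Let $S$ be the unit sphere of $W$, and put
$$\tilde V=P\times\mathbb R\times S,\qquad\tilde Z=P\times\mathbb R\times(S\cap Z_W),\qquad\varpi(y,r,w)=(y,rw).$$
The different map $(y,r,w)\mapsto(y,e^rw)$ identifies $\tilde V$ equivariantly with the Hamiltonian $H$-manifold $V\setminus P$, and identifies $\tilde Z$ with its zero level. All stabilisers there are proper closed subgroups of $H$.

By induction, the basic form $\varpi^*\alpha$ on $\tilde Z$ equals $\zeta|_{\tilde Z}$ for some $\zeta\in\Omega(\tilde V)$. For the dilations $r\mapsto\lambda r$, the series $\sum\zeta_\nu$ is the Taylor series of $\zeta$ along $r=0$, and $\zeta_\nu|_{\tilde Z}=\varpi^*\alpha_\nu$.

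*Summation.* Let $\chi\in C_c^\infty(\mathbb R)$ be even and equal to $1$ near $0$. As in the proof of Borel's lemma, choose $\varepsilon_\nu\to0$ so fast that both series
$$\hat\alpha=\sum_\nu\chi(|w|/\varepsilon_\nu)\,\hat\alpha_\nu,\qquad\hat\zeta=\sum_\nu\chi(r/\varepsilon_\nu)\,\zeta_\nu$$
converge with all derivatives on compact sets. Then $\hat\zeta|_{\tilde Z}=(\varpi^*\hat\alpha)|_{\tilde Z}$, and $\zeta-\hat\zeta$ vanishes to infinite order along $r=0$.

The map $\varpi$ is a diffeomorphism from $\{r>0\}$ onto $V\setminus P$. Each derivative of its inverse grows at most like a power of $1/|w|$. So the form on $V\setminus P$ corresponding to $\zeta-\hat\zeta$ extends by zero to a smooth form $\varphi$ on $V$.

Now $\alpha$ and $\hat\alpha+\varphi$ agree on the open dense subset $Z_V\setminus P$. By Lemma 3.1, they agree on $Z_V$. $\square$

## 5. A diffeological form that is not a Sjamaar form

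### 5.1. A 2-form on the light cone

Write complex $2\times2$ matrices as
$$x=\begin{pmatrix}x_0+x_3&x_1-ix_2\\x_1+ix_2&x_0-x_3\end{pmatrix}.$$
The Hermitian matrices are those with real coordinates. Let $Q$ be the symmetric bilinear form with
$$Q(x,x)=-\det x=-x_0^2+x_1^2+x_2^2+x_3^2,$$
and let $\operatorname{vol}$ be the determinant of four vectors in these coordinates. Let $\mathcal C$ be the complex cone $\{\det x=0\}$, and let $\mathcal C_{\mathbb R}$ be its Hermitian part.

For $x\in\mathcal C\setminus\{0\}$ we have $T_x\mathcal C=x^\perp$. If $\xi,\eta\in x^\perp$, then $\operatorname{vol}(x,\xi,\eta,\cdot)$ vanishes on the three-dimensional space $x^\perp$. So the identity
$$\operatorname{vol}(x,\xi,\eta,\zeta)=\gamma_x(\xi,\eta)\,Q(x,\zeta)\qquad(\zeta\in\mathbb C^4) \tag{7}$$
defines a holomorphic 2-form $\gamma$ on $\mathcal C\setminus\{0\}$. This form is nowhere zero, has weight $2$, and is real on $\mathcal C_{\mathbb R}\setminus\{0\}$. It satisfies $\gamma_x(x,\cdot)=0$.

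The Gram determinant of $(x,\xi,\eta,\zeta)$ equals $-\operatorname{vol}(x,\xi,\eta,\zeta)^2$. Expanding it along its first row and column gives
$$\gamma_x(\xi,\eta)^2=Q(\xi,\xi)Q(\eta,\eta)-Q(\xi,\eta)^2. \tag{8}$$

**Lemma 5.1.** *For a plot $x:U\to\mathcal C_{\mathbb R}$, extend $x^*\gamma$ by zero over $x^{-1}(0)$. This defines a diffeological 2-form $\gamma$ on $\mathcal C_{\mathbb R}$.*

*Proof.* Compatibility with reparametrisation holds pointwise, so only smoothness needs proof. We use Joris's theorem [J]: a real function $f$ on an open Euclidean set is smooth if $f^2$ and $f^3$ are smooth. (The case of several variables follows from that of one variable by Boman's theorem [B].)

Let $f=\gamma_x(\partial_ix,\partial_jx)$, extended by zero. Differentiating $Q(x,x)=0$ twice gives
$$g_{kl}:=Q(\partial_kx,\partial_lx)=-Q(x,\partial_k\partial_lx).$$
In particular, $g_{kl}$ vanishes wherever $x$ does. By (8) and (7), the identities
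$$f^2=g_{ii}g_{jj}-g_{ij}^2,\qquad fg_{kl}=-\operatorname{vol}(x,\partial_ix,\partial_jx,\partial_k\partial_lx)$$
therefore hold on all of $U$. Thus $f^2$ and $f^3=(fg_{ii})g_{jj}-(fg_{ij})g_{ij}$ are smooth. $\square$

**Lemma 5.2.** *The form $\gamma$ on $\mathcal C\setminus\{0\}$ is not the restriction of a holomorphic polynomial form on $\mathbb C^4$.*

*Proof.* Suppose that it is. Taking components of weight $2$, we find that $\gamma$ is the restriction of a constant form $Q(D\,\cdot,\cdot)$, with $D$ skew for $Q$. Since $\gamma_x(x,\cdot)=0$ on $x^\perp$, we have $Dx\in\mathbb Cx$ for every $x\in\mathcal C$. The cone $\mathcal C$ is irreducible, so it lies in a single eigenspace of $D$. It spans $\mathbb C^4$, so $D$ is scalar. Being skew, $D$ is zero. This contradicts $\gamma\neq0$. $\square$

### 5.2. Proof of Theorem C(iv)

Let $V$ be the space of complex $3\times2$ matrices, with $k\in SU(2)$ acting by $A\mapsto Ak^{-1}$. Then
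$$Z=\{A:A^*A=\rho I_2\},\qquad\rho=\tfrac12\operatorname{tr}A^*A.$$
On $Z$, the Hermitian matrix $\rho I_3-AA^*$ has rank at most one. Let $h(A)$ be its upper left $2\times2$ block. The map $h:Z\to\mathcal C_{\mathbb R}$ is smooth and invariant. By Lemma 5.1, $h^*\gamma=\pi^*\beta$ for a form $\beta\in\Omega^2(X)$. By (4), we must show that $h^*\gamma$ is not ambient.

Suppose that $h^*\gamma=\tilde\alpha|_Z$. The form $h^*\gamma$ has weight $4$. Replacing $\tilde\alpha$ by its component of weight $4$, we may assume that it is polynomial.

The complexification $V_{\mathbb C}$ consists of pairs $(A,B)$ of complex matrices of sizes $3\times2$ and $2\times3$, with $V=\{B=A^*\}$. Extend $\tilde\alpha$, $\rho$ and $h$ holomorphically to $V_{\mathbb C}$. Put
$$\mathcal O=\{(A,B):BA=\rho I_2,\ \rho\neq0\},\qquad A_0=\begin{pmatrix}I_2\\0\end{pmatrix},$$
and consider the orbit map
$$\Theta:\mathbb C^*\times GL_3(\mathbb C)\to\mathcal O,\qquad\Theta(\lambda,g)=(\lambda gA_0,\ \lambda A_0^Tg^{-1}).$$
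It is onto: given $(A,B)\in\mathcal O$, take $\lambda^2=\rho$ and $g=(\lambda^{-1}A\mid n)$, where $n$ spans $\ker B$. So $\mathcal O$ is a complex submanifold and $\Theta$ is a submersion. On $\mathcal O$ the matrix $\rho I_3-AB$ has rank one, so $h(\mathcal O)\subset\mathcal C$.

The holomorphic form $\Theta^*(\tilde\alpha-h^*\gamma)$ is defined on the connected open set $\{h\circ\Theta\neq0\}$. The submanifold $\mathbb R^*\times U(3)$ is totally real of maximal dimension, meets this open set, and is mapped by $\Theta$ into $Z$. The form pulls back to zero on it, and therefore vanishes identically. Thus
$$\tilde\alpha=h^*\gamma\quad\text{on }\mathcal O\cap\{h\neq0\}. \tag{9}$$

Define an affine map $\sigma:\mathbb C^4\to V_{\mathbb C}$ by
$$x=\begin{pmatrix}a&b\\c&e\end{pmatrix}\longmapsto A=\begin{pmatrix}1&0\\0&c\\1&e\end{pmatrix},\quad B=\begin{pmatrix}e-a&-b&a\\-1&0&1\end{pmatrix}.$$
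Direct multiplication gives
$$BA=\begin{pmatrix}e&\det x\\0&e\end{pmatrix},\qquad\rho=e,\qquad h(\sigma(x))=x.$$
So $\sigma$ maps $\mathcal C\cap\{e\neq0\}$ into $\mathcal O\cap\{h\ne0\}$. By (9), $\gamma$ agrees on $\mathcal C\cap\{e\neq0\}$ with the polynomial form $\sigma^*\tilde\alpha$. By continuity they agree on all of $\mathcal C\setminus\{0\}$. This contradicts Lemma 5.2. $\square$

### 5.3. Proof of Corollary D

Let $X=Z/SU(2)$ be the quotient just considered. Let $X'=Z'/S^1$ be the symplectic quotient of $\mathbb C^3\times\mathbb C$ with weights $(1,1,1,-1)$, so that
$$Z'=\{(z,z_4):|z|=|z_4|\}.$$
Both actions are free on the zero level away from the origin.

On $Z$, let $w\in\mathbb C^3$ be the cross product of the columns of $A$. Every nonzero $A\in Z$ can be written uniquely as $\sqrt\rho\,(e_1,e_2)$ with $(e_1,e_2,e_3)\in SU(3)$, and then $w=\rho\,\bar e_3$. On $Z'$, put $w=z_4z$. In both cases $w$ is proper and onto, and its fibres are the orbits. It thus identifies the quotient homeomorphically with $\mathbb C^3$, and the regular part diffeomorphically with $\mathbb C^3\setminus\{0\}$.

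Put $R(w)=\bar ww^T/|w|$ and $R(0)=0$. Then
$$R(w)=\rho I_3-AA^*\ \text{ on }Z,\qquad R(w)=\bar zz^T\ \text{ on }Z'.$$
By the first fundamental theorem for $SL_2$, the $SU(2)$-invariant polynomials are generated by the entries of $AA^*$, $w$ and $\bar w$. The circle invariants are generated by $|z_4|^2$ and the entries of $\bar zz^T$, $w$ and $\bar w$. Schwarz's theorem [Sch] says that smooth invariants of a compact group representation are smooth functions of polynomial generators. So for both quotients, $\Omega^0_{\rm Sj}$ consists of the smooth functions of $(w,R(w))$.

The reduced symplectic forms also agree. Indeed, using $\sum_j e_j^*de_j=0$ on $SU(3)$, we find that the standard primitives satisfy
$$\operatorname{Im}\operatorname{tr}(A^*dA)=\frac{\operatorname{Im}(w^*dw)}{|w|}\ \text{ on }Z\setminus\{0\},\qquad\operatorname{Im}(z^*dz+\bar z_4\,dz_4)=\frac{\operatorname{Im}(w^*dw)}{|w|}\ \text{ on }Z'\setminus\{0\}.$$

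Finally, the upper left block of $R(w)$ defines a diffeologically smooth map from each quotient to $\mathcal C_{\mathbb R}$. The two pullbacks of $\gamma$ restrict to the same form on $\mathbb C^3\setminus\{0\}$. This form is a Sjamaar form for $X'$ by Theorem C(iii). It is not a Sjamaar form for $X$ by §5.2. $\square$
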